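\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{re}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cc}{\mathfrak{c}}
\DeclareMathOperator{\ED}{ED}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}
\title{The exact range of the transfer principle for ED degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bik and Draisma compute the Euclidean distance degree of a group-stable variety in a polar representation from its intersection with a section. For an arbitrary orthogonal representation of an algebraic group, we give a condition on a linear subspace that is both necessary and sufficient for such a transfer principle. We also remove their density hypothesis, correct their statement for non-reductive groups, and prove its converse for reductive groups.
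\end{abstract}
\maketitle

\section{Introduction}

Let $V$ be a finite-dimensional complex vector space with a non-degenerate symmetric bilinear form $\langle-|-\rangle$, and put $q(v)=\langle v|v\rangle$. A smooth point $x$ of a closed subvariety $X\subseteq V$ is \emph{critical for} $u\in V$ if $u-x$ lies in the normal space $N_xX=(T_xX)^\perp$. These are the critical points on $X^{\reg}$ of $d_u(x)=q(u-x)$. Their number for general $u$ is the \emph{Euclidean distance degree} $\ED(X)$ of \cite{DHOST}. We allow $X$ to be reducible or empty and do not ask for real points, so $\ED(X)$ may be zero.\bigskip

When a group $G$ of isometries preserves $X$, one hopes to read off $\ED(X)$ from the part of $X$ that lies in a subspace $V_0$. Our aim is to decide for which subspaces this works.\bigskip

A torus of revolution in three-space shows what is at stake. It has ED degree $4$. A plane through the axis cuts it in two circles, whose ED degrees add up to $4$. A general plane through the centre also meets the general orbit of the rotation group. But it cuts the torus in a curve of genus one on which $d_u$ has four simple poles, so this curve has ED degree $8$. We will see that tubes like the torus detect every bad choice of $V_0$.\bigskip

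Drusvyatskiy, Lee, Ottaviani and Thomas \cite{DLOT} proved the first transfer principle, for matrix varieties and the space of diagonal matrices. Bik and Draisma \cite{BD} state that $\ED(X)=\ED(X\cap V_0)$ under two hypotheses, where $\g$ is the Lie algebra of $G$:
\begin{itemize}
\item[(1)] $V$ is the orthogonal direct sum of $V_0$ and $\g v$ for general $v\in V_0$;
\item[(2)] $G(X\cap V_0)$ is dense in $X$.
\end{itemize}
We call $V_0$ a \emph{section} if (1) holds, and $V$ \emph{polar} if it has a section. Ken \cite{Ken} gave a Hermitian version of this principle, and \cite{SA} is a recent application in which non-reductive groups occur. For arbitrary representations, Ottaviani \cite{Ott} showed that the critical points for $u$ lie in the \emph{critical space}
$$
H_u=(\g u)^\perp .
$$
On the geometric side, the sections of compact groups were generalised by Gorodski, Olmos and Tojeiro \cite{GOT}, see also \cite{GL}, with the fixed spaces of Luna and Richardson \cite{LR} as the main examples. We know of no earlier necessary condition for a transfer principle.\bigskip

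We replace (1) by a necessary and sufficient condition: the orthogonal projection onto $V_0$ must embed $H_v$ isometrically. The representation need not be polar, the group need not be reductive, and the critical points need not even lie in $V_0$. Hypothesis (2) disappears once we discard those components of $X\cap V_0$ that are too small to sweep out a component of $X$.\bigskip

The results are stated in Section~\ref{sec:results}. Section~\ref{sec:interlude} shows why components have to be discarded; in particular, it gives a counterexample to the statement of \cite{BD} for a non-reductive group. After some preparation in Section~\ref{sec:prelim}, we prove the Main Theorem in Section~\ref{sec:proof}. Section~\ref{sec:all} treats varieties in special position, Section~\ref{sec:polar} characterises polar representations by ED degrees, and Section~\ref{sec:examples} contains examples.

\section{Main results}\label{sec:results}

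Throughout, $G\to\OO(V)$ is an orthogonal representation of a complex algebraic group, $V_0\subseteq V$ is a subspace on which the form is non-degenerate, and $P\colon V\to V_0$ is the orthogonal projection. ED degrees of subvarieties of $V_0$ are taken in $V_0$.

\begin{de}
Let $X\subseteq V$ be a $G$-stable closed subvariety. An irreducible component $Z$ of $X\cap V_0$ is \emph{essential} if $\overline{GZ}$ contains an irreducible component of $X$. We write $X_0$ for the union of the essential components.
\end{de}

By the \emph{real setting} we mean that $G$ and $V$ are the complexifications of a compact Lie group $K$ and of an orthogonal representation of $K$ on a Euclidean space $V_{\RR}$. Every orthogonal representation of a reductive group is of this form \cite[Section 4]{BD}. A subvariety is then called \emph{real} if its points in $V_{\RR}$ are Zariski dense in it.

\begin{main}
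The following are equivalent:
\begin{itemize}
\item[(i)] for general $v\in V_0$, the restriction of $P$ to $H_v$ is injective and preserves the bilinear form;
\item[(ii)] there is a $G$-stable dense open set $U\subseteq V$ such that $\ED(X)=\ED(X_0)$ for every $G$-stable closed subvariety $X$ all of whose components meet $U$.
\end{itemize}
In the real setting they are also equivalent to:
\begin{itemize}
\item[(iii)] statement {\rm(ii)} for real subvarieties $X$ only.
\end{itemize}
If {\rm(i)} holds, then $U$ can be chosen such that, for all these $X$ and general $u\in V_0$, the map $P$ is a bijection from the critical points on $X$ to those on $X_0$ and preserves the value of $d_u$.
\end{main}

The set $U$ cannot be omitted in general; see Section~\ref{sec:L}. The next theorem omits it under stronger hypotheses. Let $\n=\{A\in\g\mid AV_0\subseteq V_0\}$.

\begin{thm}\label{thm:all}
Suppose that $H_v\subseteq V_0$ for general $v\in V_0$, and let $X$ be a $G$-stable closed subvariety. Assume that one of the following holds:
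\begin{itemize}
\item[(a)] every component of $X$ has a smooth point with non-degenerate tangent space;
\item[(b)] $\g v\cap V_0=\n v$ for general $v\in V_0$.
\end{itemize}
Then $X$ and $X_0$ have the same critical points for general $u\in V_0$, and $\ED(X)=\ED(X_0)$.
\end{thm}

\begin{re}
A section satisfies the hypothesis of Theorem~\ref{thm:all} and condition (b). So for a section, $\ED(X)=\ED(X_0)$ holds for every $G$ and every $X$, without (2). If moreover $G$ is reductive and (2) holds, then all components of $X\cap V_0$ are essential \cite[Section 5]{BD}, and we recover the theorem of Bik and Draisma.
\end{re}

For real subspaces and real varieties we get a criterion with no exceptional varieties.

\begin{thm}\label{thm:real}
In the real setting, let $V_0$ be spanned by real vectors. Then $\ED(X)=\ED(X_0)$ holds for all real $G$-stable closed subvarieties $X$ if and only if $H_v\subseteq V_0$ for general $v\in V_0$.
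\end{thm}

This is essentially the condition by which \cite{GL} defines generalised sections. For subspaces of the smallest possible dimension, real or not, we obtain the converse of the theorem of \cite{BD}.

\begin{thm}\label{thm:converse}
Let $G$ be reductive and suppose that $V=V_0\oplus\g v$ for general $v\in V_0$. Then the following are equivalent:
\begin{itemize}
\item[(a)] the direct sum is orthogonal, that is, $V_0$ is a section;
\item[(b)] $\ED(X)=\ED(X_0)$ for every $G$-stable closed subvariety $X$;
\item[(c)] $\ED(X)=\ED(X\cap V_0)$ for every such $X$ in which $G(X\cap V_0)$ is dense.
\end{itemize}
\end{thm}

Finally, half of the transfer principle survives in every representation of a compact group.

\begin{thm}\label{thm:bound}
In the real setting, let $X$ be a real $G$-stable closed subvariety. For general $u\in V$, the space $V_0=H_u$ is non-degenerate and $\ED(X)\leq\ED(X_0)$. Equality holds for every such $X$, with $u$ general depending on $X$, if and only if $V$ is polar.
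\end{thm}

\section{Interlude: inessential components}\label{sec:interlude}

The Main Theorem of \cite{BD} is stated for any complex algebraic group. Its proof uses the restriction theorem of Dadok and Kac \cite{DK}, which concerns reductive groups. Without reductivity the statement fails.

\begin{ex}
Take $V=\CC^4$ with $q=2(x_1y_1+x_2y_2)$. Let $G\cong\CC\rtimes\CC^*$ be generated by the maps that send $(x_1,x_2,y_1,y_2)$ to
$$
(tx_1,\,t^2x_2,\,t^{-1}y_1,\,t^{-2}y_2)\qquad\text{and}\qquad(x_1+sy_2,\,x_2-sy_1,\,y_1,\,y_2).
$$
Let $V_0=\{(a,a,2b,-b)\mid a,b\in\CC\}$, on which $q=2ab$. At a point $v\in V_0$ with $b\neq0$, the space $\g v$ is spanned by $(a,2a,-2b,2b)$ and $(1,2,0,0)$, so it equals $V_0^\perp$. Hence (1) holds.

The parabola $X=\{(t,t^2,0,0)\mid t\in\CC\}$ is $G$-stable. It meets $V_0$ in the origin and in $p=(1,1,0,0)$. Since $Gp$ is dense in $X$, also (2) holds. The critical points for $u=(u_1,u_2,u_3,u_4)$ are given by $u_3+2tu_4=0$. Therefore
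$$
\ED(X)=1\qquad\text{and}\qquad\ED(X\cap V_0)=2.
$$
The origin is inessential, so $X_0=\{p\}$, in agreement with Theorem~\ref{thm:all}.
\end{ex}

Once $V_0$ is larger than a section, the same happens for reductive groups.

\begin{ex}
Let $\GL_3$ act by conjugation on $3\times3$ matrices, with the form $\Tr(AB)$. Then $H_u$ is the centraliser of $u$. The space $V_0$ of block diagonal matrices with blocks of sizes $1$ and $2$ satisfies Theorem~\ref{thm:all}(b); see Section~\ref{sec:fixed}. Let $X$ consist of the matrices with characteristic polynomial $\lambda^2(\lambda-1)$. A general point of $X$ is not diagonalisable, so it commutes with no general $u$, and $\ED(X)=0$. The intersection $X\cap V_0$ has two components. In the essential one, the second block is nilpotent, and its ED degree is $0$. In the other, the second block has eigenvalues $0$ and $1$, and its ED degree is $2$.
\end{ex}

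\section{Critical points and orbits}\label{sec:prelim}

The words ``general'' and ``dense'' refer to the Zariski topology, and the word ``near'' to the Euclidean topology.

For irreducible $X$, the \emph{ED correspondence}
$$
E_X=\{(x,u)\mid x\in X^{\reg},\ u-x\in N_xX\}
$$
is irreducible of dimension $\dim V$, and $\ED(X)$ is the degree of its projection to $V$. So for general $u$, all critical pairs $(x,u)$ lie in any dense open subset of $E_X$ that is fixed in advance. They are also \emph{non-degenerate}: the Hessian of $d_u|_X$ at $x$ is invertible, or equivalently $E_X\to V$ is a local biholomorphism at $(x,u)$. The ED degree is additive over irreducible components.

A point $y$ of a complex submanifold with non-degenerate tangent space is a non-degenerate critical point for $u=y$. Near such a point, the map $(y,w)\mapsto y+w$ identifies the normal bundle with $V$.

By a \emph{branch} of $X$ we mean a complex submanifold of $V$ contained in an irreducible component of $X$ of the same dimension.

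\begin{lm}\label{lm:branch}
Suppose that $k$ distinct points are non-degenerate critical points for one and the same $u$, each on some branch of $X$. Then $\ED(X)\geq k$.
\end{lm}
\begin{proof}
Near each critical pair, the normal bundle of the branch maps biholomorphically onto a neighbourhood of $u$. Its part over the singular locus of $X$ is a nowhere dense analytic subset. So all $u'$ in a non-empty Euclidean open set have at least $k$ critical points on $X^{\reg}$.
\end{proof}

The following is contained in \cite{BD,Ott}.

\begin{lm}\label{lm:space}
We have $v\in H_v$, and $x\in H_u$ if and only if $u\in H_x$. On a $G$-stable variety, every critical point for $u$ lies in $H_u$.
\end{lm}
\begin{proof}
The elements of $\g$ act skew-symmetrically, which gives the first two claims. If $x$ is critical for $u$, then $u-x\perp\g x$, so $u\in H_x$.
\end{proof}

Call $V_0$ a \emph{slice} if $GV_0$ is dense in $V$. This means that $\g v+V_0=V$ for general $v\in V_0$, or equivalently that $P$ is injective on $H_v$. A slice meets every $G$-stable dense open set. So for a $G$-stable variety $X$, the above facts about general $u\in V$ hold for general $u\in V_0$, provided that the prescribed open subset of $E_X$ is $G$-stable.

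Neither $H_v$ nor $X_0$ changes if we replace $G$ by its identity component $G^\circ$, which preserves the components $X_i$ of $X$. The essential components of $X\cap V_0$ are those of the various $X_i\cap V_0$, without repetitions. So when proving a transfer principle we may take $G$ connected and $X$ irreducible.

\begin{lm}\label{lm:quotient}
Let $V_0$ be a slice. Every $G$-stable dense open subset of $V$ contains a $G$-stable dense open set $U$ with a morphism $\pi\colon U\to Q$ to a smooth irreducible variety such that, with $U_0=U\cap V_0$:
\begin{itemize}
\item[(a)] $\pi$ is smooth and surjective, and its fibres are the $G^\circ$-orbits;
\item[(b)] $\pi_0=\pi|_{U_0}$ is smooth and surjective, and it is a locally trivial fibration in the Euclidean topology;
\item[(c)] if all components of a $G$-stable closed subvariety $X$ meet $U$, then $X_0=\overline{X\cap U_0}$.
\end{itemize}
\end{lm}
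\begin{proof}
By Rosenlicht's theorem \cite{Ros}, some $G^\circ$-stable dense open set has a geometric quotient $Q$. Its restriction $\pi_0$ is dominant, since $V_0$ is a slice. A dominant morphism of smooth complex varieties is smooth and surjective over a dense open subset of its target, and also topologically locally trivial there \cite[Corollaire 5.1]{Ver}. Shrinking $Q$ gives (a) and (b), and makes $U$ stable under $G$.

For (c), write $X\cap U=\pi^{-1}(S)$. As $\pi_0$ is smooth, each component of $X\cap U_0=\pi_0^{-1}(S)$ dominates a component of $S$, so its closure is essential. Conversely, an essential component has to meet $U$.
\end{proof}

For $v\in U$ and $\eta\in T^*_{\pi(v)}Q$, define $\eta_v\in V$ by $\langle\eta_v|-\rangle=\eta\circ d_v\pi$. Then $\eta\mapsto\eta_v$ is an isomorphism onto $H_v$, and $g\eta_v=\eta_{gv}$ for $g\in G^\circ$. For $v\in U_0$ we have $\g v+V_0=V$, so $P$ is injective on $H_v$ and $V_0$ is transversal at $v$ to every $G$-stable submanifold.

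\section{Proof of the Main Theorem}\label{sec:proof}

\subsection{Sufficiency}
Assume (i), let $G$ be connected, and take $U$ from Lemma~\ref{lm:quotient}. By continuity, $P$ preserves the form on $H_v$ for all $v\in U_0$. The next lemma is modelled on the fact that a Riemannian submersion sends horizontal geodesics to geodesics. The form induced on $T^*Q$ may be degenerate, so we work with covectors.

\begin{lm}\label{lm:lines}
Let $v\in U_0$ and $w\in H_v$, and suppose that $v+w$ and $v+Pw$ lie in $U$. Then there is a $g\in G$ with $g(v+w)=v+Pw$ and $P(gw)=Pw$.
\end{lm}
\begin{proof}
We have $w\in H_{v+w}$, so $w=\eta_{v+w}$ for a unique covector $\eta$. We must show that
$$
\pi(v+w)=\pi(v+Pw)\qquad\text{and}\qquad P\eta_{v+Pw}=Pw .
$$
These are closed conditions on the irreducible variety of pairs $(v,w)$ in question. So it suffices to check them for $w$ near $0$.

Choose local holomorphic coordinates $p_1,\dots,p_n$ on $Q$ and put $f_i=p_i\circ\pi$. By invariance, $\langle\nabla f_i|\nabla f_j\rangle=\gamma_{ij}(f)$ for certain holomorphic functions $\gamma_{ij}$. Write $w=\sum_i c_i(0)\nabla f_i(v)$, put $p(0)=f(v)$, and solve
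$$
\dot p_i=\sum_j\gamma_{ij}(p)c_j,\qquad \dot c_k=-\frac12\sum_{i,j}\partial_k\gamma_{ij}(p)\,c_ic_j
$$
for $0\leq t\leq1$. Then solve $\dot y=\sum_i c_i(t)\nabla f_i(y)$ with $y(0)=v$. The curve $f(y(t))$ satisfies the equation for $p$, so it equals $p(t)$. Hence
$$
\ddot y=\sum_k\dot c_k\nabla f_k+\frac12\sum_{i,j}c_ic_j\nabla\langle\nabla f_i|\nabla f_j\rangle=0 .
$$
Thus $y(t)=v+tw$. At $t=1$ we get $f(v+w)=p(1)$ and $w=\sum_ic_i(1)\nabla f_i(v+w)$.

The gradients in $V_0$ of the restrictions of the $f_i$ are the $P\nabla f_i$. By (i), they have the same inner products $\gamma_{ij}(f)$. So the same computation in $V_0$, with the same functions $p$ and $c$, gives $f(v+Pw)=p(1)$ and $Pw=\sum_ic_i(1)P\nabla f_i(v+Pw)$.
\end{proof}

Let $X$ be irreducible and $G$-stable, with $X\cap U=\pi^{-1}(S)\neq\emptyset$. Put $X'=\pi^{-1}(S^{\reg})$. Then $X'\cap V_0$ is a smooth dense open subset of $X_0$. By transversality, its normal space in $V_0$ at a point $z$ is $P(N_zX)$.

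\begin{lm}\label{lm:inU}
For general $u\in V_0$, every critical point $x$ on $X$ satisfies $Px\in U$.
\end{lm}
\begin{proof}
Choose a $G$-stable dense open set $\Omega\subseteq U$ over which $E_X\to V$ is a finite unramified covering. The part of $E_X$ over $\Omega\cap V_0$ is smooth, so its connected components are irreducible. Let $E$ be one of them. As $Px\in U$ is an open condition, it suffices to find a single point of $E$ where it holds.

The constructible set $GE$ maps onto $\Omega$. So it is dense in $E_X$, also in the Euclidean topology. Fix $x_*\in X'$ and choose $(x_k,u_k)\in E$ and $g_k\in G$ with $g_k(x_k,u_k)\to(x_*,x_*)$. By Lemma~\ref{lm:space}, we have $u_k-x_k=(\eta_k)_{u_k}$ for certain covectors $\eta_k$. These converge in $T^*Q$ to the zero covector at $\pi(x_*)$.

Let $\Phi_k$ be the connected component of $u_k$ in its fibre under $\pi_0$. For $u'\in\Phi_k$, the pair $(u'-(\eta_k)_{u'},u')$ is a $G$-translate of $(x_k,u_k)$ and depends continuously on $u'$. So it lies in $E$, and we may replace $u_k$ by any point of $\Phi_k$. By Lemma~\ref{lm:quotient}(b), a single compact subset of $U_0$ meets $\Phi_k$ for all large $k$. After passing to a subsequence, we may therefore assume that $u_k\to u_\infty\in U_0$. Then $x_k\to u_\infty$, so $Px_k\in U$ for large $k$.
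\end{proof}

\begin{prop}\label{prop:bijection}
For general $u\in V_0$, the map $P$ is a bijection from the critical points on $X$ to those on $X_0$, and it preserves the value of $d_u$.
\end{prop}
\begin{proof}
Let $x$ be critical on $X$. As $u$ is general, $x\in X'$ and $Px\in U$. Apply Lemma~\ref{lm:lines} to $v=u$ and $w=x-u\in H_u$. We get $g$ with $gx=Px$ and $P(gw)=Pw=Px-u$. So $Px\in X'\cap V_0$, and since $gw\in N_{Px}X$, the point $Px$ is critical on $X_0$. The map $P$ is injective on $H_u$, and $q(Pw)=q(w)$.

Conversely, let $z$ be critical on $X_0$. As $u$ is general, $z\in X'\cap V_0$, so $u=z+Pw$ for a unique $w\in N_zX\subseteq H_z$. The condition $z+w\in U$ is open and holds on the zero section of the normal bundle. So it holds for all critical pairs when $u$ is general. Lemma~\ref{lm:lines} gives $g$ with $g(z+w)=u$ and $P(gw)=Pw$. Then $x=gz$ is critical on $X$ for $u$, and $Px=u-Pw=z$.
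\end{proof}

\subsection{Necessity}
Now $G$ may be disconnected. Choose generators $f_1,\dots,f_m$ of the field of rational functions on $V$ that are invariant under $G$ and under scaling. In the real setting, choose them real. Let $\mathcal F$ be the finite set of all $f_i$ and $f_i+f_j$. For $f\in\mathcal F$, put $h=q(\nabla f)$ on $V$ and $h_0=q(P\nabla f)$ on $V_0$. Note that $\langle\nabla f(y)|y\rangle=0$.

\begin{lm}\label{lm:f}
If $V_0$ is a slice for which {\rm(i)} fails, then $h|_{V_0}\neq h_0$ for some $f\in\mathcal F$.
\end{lm}
\begin{proof}
Let $v\in V_0$ be general. By Rosenlicht's theorem, the vectors $\nabla f_i(v)$ span $(\g v+\CC v)^\perp$, which is a complement of $\CC v$ in $H_v$. The quadratic form $q(w)-q(Pw)$ does not change when a multiple of $v$ is added to $w$. So if it vanishes on all $\nabla f(v)$ with $f\in\mathcal F$, then it vanishes on $H_v$.
\end{proof}

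\begin{lm}\label{lm:null}
A hypersurface whose normal lines are all isotropic has ED degree zero.
\end{lm}
\begin{proof}
Let $\nu$ be a non-zero local normal field on the smooth locus. The differential of $(x,t)\mapsto x+t\nu(x)$ takes values in $\nu^\perp$, because $\langle\nu|dx\rangle$, $\langle\nu|\nu\rangle$ and $\langle\nu|d\nu\rangle$ vanish. So the ED correspondence does not dominate $V$.
\end{proof}

Fix a slice $V_0$ for which (i) fails, a function $f$ as in Lemma~\ref{lm:f}, and a set $U$ as in Lemma~\ref{lm:quotient}. Suppose for now that $h\neq0$. Let $D$ be the set where $f$ is regular and $qh\neq0$. Choose a point $v$ in the dense open subset
$$
O=\{v\in D\cap U_0\mid h(v)\neq h_0(v)\}
$$
of $V_0$. The set $\{y\in D\mid q(y)=q(v),\ f(y)=f(v)\}$ is smooth of codimension two. Its normal plane at $y$ is spanned by $y$ and $\nabla f(y)$, so it is non-degenerate. Let $Y$ be the union of the $G$-translates of its irreducible component through $v$. For $\rho\in\CC$, consider the tube
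$$
Y(\rho)=\overline{\{y+w\mid y\in Y,\ w\in N_yY,\ q(w)=\rho\}}.
$$
For ED degrees of tubes in general, see \cite{HW,RH}.

\begin{lm}\label{lm:tubes}
For all $\rho$ near $0$, the tube $Y(\rho)$ is a $G$-stable hypersurface whose components meet $U$. Moreover:
\begin{itemize}
\item[(a)] $\ED(Y(0))=0<\ED(Y(0)_0)$;
\item[(b)] for $\rho\neq0$ near $0$ we have
$$
\ED(Y(\rho))\leq2\ED(\overline Y)\qquad\text{and}\qquad\ED(Y(\rho)_0)\geq2\ED(\overline Y_0)+1.
$$
\end{itemize}
\end{lm}
\begin{proof}
Near a point of $Y$, choose a holomorphic normal frame $n_1,n_2$ of isotropic vectors with $2\langle n_1|n_2\rangle=1$. Write the nearby points of $V$ as $y+\ell_1n_1(y)+\ell_2n_2(y)$ with $y\in Y$. This defines holomorphic functions $\ell_1,\ell_2$ such that $Y=\{\ell_1=\ell_2=0\}$ locally and $\{\ell_1\ell_2=\rho\}\subseteq Y(\rho)$. At points of $Y\cap U_0$, they restrict to part of a coordinate system on $V_0$.

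The pairs $(y,w)$ in the definition of $Y(\rho)$ form a variety of pure dimension $\dim V-1$. For $\rho\neq0$ it has one component over each component of $Y$. For $\rho=0$, each of its components contains a component of $Y\times\{0\}$. So the local description at $v$ and its translates proves the first claim.

Since $\langle w|dy\rangle=\langle w|dw\rangle=0$, the normal line of $Y(\rho)$ at a general point $y+w$ is $\CC w$. Lemma~\ref{lm:null} now gives $\ED(Y(0))=0$. Let $\rho\neq0$, and let $y+w$ be critical for a general $u$. Then $0\neq u-y\in\CC w$. So $y$ is critical on $Y$, and it determines $w$ up to sign. This proves the first inequality of (b).

Choose $s$ with $s^2q(v)=-h(v)$. The vector $n=\nabla f(v)+sv\in N_vY$ is isotropic, whereas
$$
q(Pn)=h_0(v)-h(v)\neq0 .
$$
Number the frame at $v$ so that $n\in\CC n_2(v)$. The hypersurface $\{\ell_1=0\}$ has tangent space $n^\perp$ at $v$. So $\Sigma=\{\ell_1=0\}\cap V_0$ has the non-isotropic normal vector $Pn$ at $v$. Hence there is a non-empty Euclidean open set of points $u\in V_0$ that have a non-degenerate critical point $z'\in\Sigma\cap U_0$ with $\ell_2(z')\neq0$. As $\Sigma$ is a branch of $Y(0)_0$, Lemma~\ref{lm:branch} completes the proof of (a).

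Take $u$ in this open set and general for $\overline Y_0$. It has $e=\ED(\overline Y_0)$ non-degenerate critical points $z_1,\dots,z_e$ on $Y\cap U_0$, all different from $z'$. At $z_i$, use coordinates $(\ell_1,\ell_2,\tau)$ on $V_0$. The differential of $d_u$ at $z_i$ is $\alpha\,d\ell_1+\beta\,d\ell_2$. Here $\alpha\beta\neq0$, because the images under $P$ of the isotropic normal vectors of $Y$ form a nowhere dense closed subset of the normal bundle of $Y\cap U_0$.

Write $\rho=r^2$ and parametrise $\{\ell_1\ell_2=\rho\}$ by $\ell_1=r\sigma$ and $\ell_2=r/\sigma$. The equations for critical points become
$$
\frac{\partial d_u}{\partial\tau}=0,\qquad\frac{\partial d_u}{\partial\ell_1}-\sigma^{-2}\frac{\partial d_u}{\partial\ell_2}=0 .
$$
At $r=0$ they have the two solutions $\tau=\tau(z_i)$, $\sigma^2=\beta/\alpha$. Their Jacobian in $(\tau,\sigma)$ is block triangular there. Its diagonal blocks are the Hessian of $d_u$ on $Y\cap V_0$ and $2\beta\sigma^{-3}$, so it is invertible. By the implicit function theorem, for small $r\neq0$ there are two non-degenerate critical points near each $z_i$. Likewise, $z'$ deforms to a non-degenerate critical point on $\{\ell_1=\rho/\ell_2\}\cap V_0$.

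These $2e+1$ points are distinct and lie on hypersurface germs in $Y(\rho)\cap U_0$. Since $V_0\not\subseteq Y(\rho)$, these germs are branches of $Y(\rho)_0$. Now apply Lemma~\ref{lm:branch}.
\end{proof}

\begin{prop}\label{prop:test}
Let $V_0$ be a slice for which {\rm(i)} fails, and let $U\subseteq V$ be $G$-stable, open and dense.
\begin{itemize}
\item[(a)] There is a $G$-stable hypersurface $X$ whose components meet $U$, with $\ED(X)=0<\ED(X_0)$.
\item[(b)] In the real setting, there is a real $G$-stable closed subvariety $X$ whose components meet $U$, with $\ED(X)\neq\ED(X_0)$. It can be taken from a countable collection that depends neither on $V_0$ nor on $U$.
\end{itemize}
\end{prop}
\begin{proof}
Shrink $U$ as in Lemma~\ref{lm:quotient} and take $f$ from Lemma~\ref{lm:f}.

(a) If $h\neq0$, take $X=Y(0)$. If $h=0$, choose $v\in U_0$ at which $f$ is regular and $h_0(v)\neq0$. Let $X$ be the union of the $G$-translates of the closure of the component of $\{f=f(v)\}$ through $v$. Then $\ED(X)=0$ by Lemma~\ref{lm:null}. The normal vector $P\nabla f(v)$ of $X_0$ at $v$ is not isotropic, so $\ED(X_0)>0$ by Lemma~\ref{lm:branch} with $u=v$.

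(b) The function $f$ is real and not constant, so $h\neq0$. The set $GO$ contains a dense open subset of $V$, and $(q,f)$ is a submersion on $D\cap V_{\RR}$. So we can choose $v\in O$ such that $q(v)$ and $f(v)$ are rational numbers and $Gv$ contains a real point. As $G=KG^\circ$, every component of $Y$ then has a smooth real point, so $\overline Y$ is real. For $\rho>0$, the same holds for the variety of pairs $(y,w)$, so $Y(\rho)$ is real too.

Take a small rational $\rho>0$. If $\ED(\overline Y)=\ED(\overline Y_0)$, then $\ED(Y(\rho))<\ED(Y(\rho)_0)$ by Lemma~\ref{lm:tubes}(b). So one of $\overline Y$ and $Y(\rho)$ will do. These varieties are determined, up to finitely many choices, by $f\in\mathcal F$ and three rational numbers.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Proposition~\ref{prop:bijection} shows that (i) implies (ii) and the final assertion. Clearly (ii) implies (iii). Now assume (ii) or (iii). Taking $X=V$, which has ED degree $1$, we see that $X_0\neq\emptyset$. So $V_0$ is a slice, and Proposition~\ref{prop:test} gives (i).
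\end{proof}

\section{Removing the open set}\label{sec:all}

Case (b) below adapts the argument of \cite[Section 5]{BD}. For fixed spaces of subgroups, it is close to the principle of symmetric criticality of Palais \cite{Pal}.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The subspace $V_0$ is a slice. Let $G$ be connected, $X$ irreducible and $u\in V_0$ general.

Let $x$ be critical on $X$. Then $x\in H_u\subseteq V_0$. Also, $x$ avoids the proper $G$-stable closed subsets $\overline{GZ}$ with $Z$ inessential. So $x\in X_0$, and $u-x$ is orthogonal to the Zariski tangent space $T_xX_0\subseteq T_xX$. At a singular point of $X_0$, this tangent space has dimension larger than the local dimension of $X_0$. So the pairs $(x,u)$ with $x$ singular and $u-x\perp T_xX_0$ form a set of dimension less than $\dim V_0$. As $u$ is general, $x$ is smooth on $X_0$, and hence critical on $X_0$.

Conversely, let $z$ be critical on $X_0$. As $u$ is general, $z$ is a general point of an essential component $Z$. The map $G\times Z\to X$ is dominant and equivariant. So $z\in X^{\reg}$ and $T_zX=T_zZ+\g z$.

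Assume (b). The connected group with Lie algebra $\n$ preserves $Z$, so $z\perp\n u$ by Lemma~\ref{lm:space}. Since $H_u\subseteq V_0$, we have $V_0^\perp\subseteq\g u$, and so $\g u=\n u\oplus V_0^\perp$. Hence $z\in H_u$, which gives $u-z\perp\g z$. Thus $u-z\perp T_zX$.

Assume (a). The smooth points of $X$ with non-degenerate tangent space form a $G$-stable dense open set, so $z$ is one of them. Near $z$ we therefore have a holomorphic retraction $r(y+w)=y$ onto $X$, where $w\in N_yX$. Its differential $R$ at $z$ is the orthogonal projection onto $T_zX$. By Lemma~\ref{lm:space} we have $r(v)\in H_v$. So $r(v)\in V_0$ for general $v\in V_0$ near $z$, and by continuity for all $v\in V_0$ near $z$. Hence $RV_0\subseteq T_zZ\subseteq V_0$. For all $w\in V_0$ we get
$$
\langle R(u-z)|w\rangle=\langle u-z|Rw\rangle=0 .
$$
As $V_0$ is non-degenerate, $R(u-z)=0$. Again $u-z\perp T_zX$.
\end{proof}

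\begin{proof}[Proof of Theorem~\ref{thm:real}]
Real varieties satisfy condition (a) of Theorem~\ref{thm:all}, which proves sufficiency. Conversely, the equality for all real $X$ implies (i), by the Main Theorem. For real $v\in U_0$, the space $H_v$ is spanned by real vectors $w$, and $q(Pw)=q(w)$ forces $w\in V_0$. Such $v$ are dense in $U_0$, and the condition $H_v\subseteq V_0$ is closed in $U_0$.
\end{proof}

\section{Characterising polar representations}\label{sec:polar}

\begin{lm}\label{lm:flat}
Let $G$ be reductive. Suppose that $V_0$ satisfies {\rm(i)} and that $V=V_0\oplus\g v$ for general $v\in V_0$. Then there is a $u\in V_0$ with the following properties:
\begin{itemize}
\item[(a)] $\cc=H_u$ is a section, spanned by the gradients at $u$ of the $G^\circ$-invariant polynomials;
\item[(b)] $P\colon\cc\to V_0$ is an isometric isomorphism, and $f(Px)=f(x)$ for all $x\in\cc$ and $f\in\CC[V]^{G^\circ}$.
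\end{itemize}
\end{lm}
\begin{proof}
We may take $G$ connected and work in the real setting. General orbits in $V$ are closed \cite{Luna}, so invariant polynomials separate them. We can therefore choose $U$ such that their gradients span $H_v$ for all $v\in U$. Since $U=GU_0$ contains real points, we may replace $V_0$ by a translate and find a real $u\in U_0$. Then $\cc=H_u$ is spanned by real vectors, and $P\colon\cc\to V_0$ is an isometric isomorphism. For $x\in\cc$ near $u$, Lemma~\ref{lm:lines} with $w=x-u$ gives $Px\in Gx$. This proves (b).

Let $f$ be a real invariant polynomial and put $h=q(\nabla f)$, which is invariant as well. By (i), the gradient of $f|_{V_0}$ has squared length $h$. By (b), the gradient of $f|_{\cc}$ has squared length $h$ too. So for real $x\in\cc$, the real vector $\nabla f(x)$ has the same length as its orthogonal projection to $\cc$, and thus lies in $\cc$. Real invariants span all invariants, and real points are dense in $\cc$. Hence $H_x=\cc$ for all $x\in\cc\cap U$, so $\cc$ is a section.
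\end{proof}

For reductive groups, sections are Cartan subspaces in the sense of Dadok and Kac; see \cite[Section 4]{BD}. We use the following facts from \cite[Theorems 2.9 and 2.10]{DK}. The group $W=N_{G^\circ}(\cc)/Z_{G^\circ}(\cc)$ is finite and generated by reflections, and restriction is an isomorphism $\CC[V]^{G^\circ}\to\CC[\cc]^W$. So $\CC[V]^{G^\circ}$ is generated by $n=\dim\cc$ homogeneous polynomials $f_1,\dots,f_n$. As $W\subseteq\OO(\cc)$, it is the complexification of a real reflection group. The Jacobian determinant $J$ of the restrictions of the $f_i$ is therefore a product of pairwise non-proportional linear forms \cite[Section 3.13]{Hum}.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Theorem~\ref{thm:all} shows that (a) implies (b). That (a) implies (c) is the theorem of \cite{BD} for reductive groups.

Assume (b) or (c). Apply Proposition~\ref{prop:test}(a) with $U\subseteq GV_0$. If (i) failed, it would give an $X$ in which $G(X\cap V_0)$ is dense and
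$$
\ED(X)=0<\ED(X_0)\leq\ED(X\cap V_0).
$$
So (i) holds. Take $u$ and $\cc$ from Lemma~\ref{lm:flat}. The fibres of $(f_1,\dots,f_n)$ on $\cc$ are the $W$-orbits, so its fibres on $V_0$ are finite.

We claim that $Px\in G^\circ x$ for every $x\in\cc$. Let $X=\overline{G\,Px}$. Then $X\cap V_0$ is finite, and $Px$ is an essential component. So (b) and (c) both give $\ED(X)>0$. Hence a general $u'\in\cc$ has a critical point $x'\in G^\circ Px$. It lies in $H_{u'}=\cc$, and $f_i(x')=f_i(Px)=f_i(x)$ for all $i$. So $x'\in Wx$, which proves the claim.

Consider the $G^\circ$-equivariant polynomial map
$$
\omega=\nabla f_1\wedge\dots\wedge\nabla f_n\colon V\to\Lambda^nV .
$$
It is homogeneous of the same degree as $J$. For $x\in\cc$ we have $\omega(x)=J(x)\varepsilon$, where $\varepsilon$ spans $\Lambda^n\cc$. By the claim, $\omega(Px)$ vanishes wherever $J(x)$ does. Since $J$ is square-free, $\omega(Px)=J(x)\varepsilon'$ for a constant $\varepsilon'$. Evaluating at $u=Pu$, where $J(u)\neq0$, gives $\varepsilon'=\varepsilon$. So for general $x\in\cc$, the gradients at $Px$ span $\cc$. Then $Px\in H_{Px}=\cc$, and hence $V_0=\cc$.
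\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
For real $u$ we have $V=H_u\oplus\g u$, so the same holds for general $u$. Thus $V_0=H_u$ is a non-degenerate slice.

For the inequality, let $G$ be connected and $X$ irreducible. Let $d$ be the maximal dimension of an orbit in $X$. Consider the pairs $(x,u)\in E_X$ such that $\dim\g x=d$ and the Hessian $\Hess$ of $d_u|_X$ at $x$ is non-degenerate on $\g x$. They form an open set, which contains $(x,x)$ for a general real $x\in X$. So for general $u$, at each critical point $x$ the Hessian is non-degenerate both on $T_xX$ and on $\g x$.

Choose $A_1,\dots,A_d\in\g$ such that the $A_ix$ form a basis of $\g x$. By Lemma~\ref{lm:space}, the variety $M=X\cap H_u$ is cut out in $X$ near $x$ by the functions $y\mapsto-2\langle u|A_iy\rangle$. These are the derivatives of $d_u$ along the vector fields $A_iy$. So their differentials at $x$ are the independent linear forms $\Hess(A_ix,-)$. Hence $M$ is smooth at $x$, and $T_xM$ is the orthogonal complement of $\g x$ with respect to the Hessian. It follows that $T_xX=\g x\oplus T_xM$. So the component of $M$ through $x$ is essential, and $x$ is a non-degenerate critical point on it. Lemma~\ref{lm:branch} gives $\ED(X_0)\geq\ED(X)$.

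If $V$ is polar, then $H_u$ is a section for general $u$, and Theorem~\ref{thm:all} gives equality. Conversely, suppose that equality holds for all real $X$. Countably many dense open subsets of $V$ have a common point. So a single $V_0=H_u$ gives equality for the whole collection in Proposition~\ref{prop:test}(b). This $V_0$ satisfies (i), and $V$ is polar by Lemma~\ref{lm:flat}.
\end{proof}

\section{Examples}\label{sec:examples}

Condition (i) is easy to test. Take finitely many invariant rational functions $f_i$ whose gradients span $H_v$ for general $v\in V$. A slice $V_0$ satisfies (i) precisely when the identities $\langle\nabla f_i|\nabla f_j\rangle=\langle P\nabla f_i|P\nabla f_j\rangle$ hold on $V_0$.

\subsection{Fixed spaces}\label{sec:fixed}
Let $L\subseteq G$ be a reductive subgroup such that $V_0=V^L$ is a slice. For reductive $G$, the stabiliser of a general point is such a subgroup \cite{Luna,LR}. The space $V_0^\perp$ is the sum of the non-trivial isotypic components of $L$. For general $v\in V_0$, the space $\g v$ is $L$-stable and $\g v+V_0=V$, so $V_0^\perp\subseteq\g v$. Moreover, $\g v\cap V_0=\g^Lv\subseteq\n v$. So Theorem~\ref{thm:all}(b) applies to every $G$-stable variety.

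For instance, let $\OO_m$ act from the left on $m\times k$ matrices, with $2\leq k<m$. This representation is not polar. Yet all ED degrees of stable varieties can be computed among the $k\times k$ matrices.

We do not know whether inessential components can contribute to $\ED(X\cap V^L)$ when $G$ is reductive, $L$ is the full stabiliser of a general point, and (2) holds.

\subsection{Matrices with property $L$}\label{sec:L}
Let $\GL_n$ act by conjugation on $n\times n$ matrices, with the form $\Tr(AB)$. An $n$-dimensional subspace $V_0$ satisfies (i) if and only if the eigenvalues of its elements are given by $n$ independent linear forms $x_1,\dots,x_n$. Necessity follows from Lemma~\ref{lm:flat}. For sufficiency, the invariants $p_k=\Tr A^k$ satisfy $\langle\nabla p_k|\nabla p_l\rangle=kl\,p_{k+l-2}$. So do their restrictions $\sum_ix_i^k$, because $q=\sum_ix_i^2$ on $V_0$.

Linearity of the eigenvalues is the property $L$ of Motzkin and Taussky \cite{MT}. The last step in the proof of Theorem~\ref{thm:converse} is a variant of their theorem that a pencil of diagonalisable matrices is commutative.

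The plane of all matrices $\left(\begin{smallmatrix}a&a\\0&b\end{smallmatrix}\right)$ has property $L$ and is not a section. So it satisfies (ii), although in general the critical points do not lie in it. The hypersurface $X$ of matrices with a double eigenvalue has ED degree $0$, while $X_0$ is the line $a=b$, of ED degree $1$. Hence the set $U$ in the Main Theorem is needed.

\subsection{The stabiliser of an isotropic line}
Let $G\subseteq\OO_m$, with $m\geq3$, be the stabiliser of an isotropic line $\CC e$ in $V=\CC^m$. A general orbit is dense in a level set of $q$. So $H_v=\CC v$, and a general hyperplane $V_0$ satisfies $H_v\subseteq V_0$ for general $v\in V_0$. The $G$-stable hyperplane $X=e^\perp$ has ED degree $0$. But $X\cap V_0$ is essential and non-degenerate, so it has ED degree $1$. Thus conditions (a) and (b) cannot both be dropped from Theorem~\ref{thm:all}.

\end{document}
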